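# Tunnelling of vortices at superfluid boundaries of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence of the vortex tunnelling exponent on the shape of the flow boundary is investigated at low velocity. Earlier hydrodynamic calculations gave a tunnelling volume reduced by the aspect ratio of a sharp asperity, with a lower limit set by the core size. We show that no such reduction occurs. A non-perturbative inequality for the quantized collective co-ordinate Hamiltonian bounds the tunnelling volume from below by its value for a circular obstacle, up to terms of vanishing relative size. This holds for a point vortex at any wall of bounded roughness height, and for a coaxial half-ring at any bounded body of revolution. We then solve the Euclidean motion exactly for a class of obstacles which includes upright half-ellipses and triangular ridges. The resulting action attains the bound to leading order. Shape enters at the next order, through the position of a singularity of the flow, which for the ellipse is its focus. The consequences for phase slip experiments are discussed.

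**Keywords:** Tunnelling, Superfluids, Vortex

## 1 Introductory considerations

A superflow along a wall can decay by releasing a quantized vortex. At zero temperature the vortex has to tunnel through a barrier. If it is treated as a massless object governed by the Magnus force, the probability has the form

$$P=A\,e^{-S_e/\hbar},\qquad S_e/\hbar=2\pi\rho_0\,\Omega ,\tag{1}$$

where $\rho_0$ is the number density and $\Omega$ is the volume (in two dimensions, the area) enclosed by the vortex path in imaginary time. A flat wall conserves the vortex momentum, so some irregularity is needed. The question is how far a well-chosen irregularity can reduce $\Omega$.

Volovik [1] found $\Omega=(2\pi/3)R_0^3$ for a half-ring which materialises with radius $R_0$ at a hemisphere. Extending this to ellipsoids suggested a reduction by the aspect ratio. Fischer [2,3] treated a point vortex at a half-ellipse with half-axes $a$ along the flow and $b>a$ across it. For a vortex materialising at a distance $Y_0\gg b$, he obtained

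$$\Omega=\beta Y_0^2,\qquad \beta\simeq a/b+s/a ,\tag{2}$$

where the distance of closest approach $s$ must exceed the core size $\xi$. This lower limit on $\beta$ can be arbitrarily small for a large, thin ellipse. Sonin [4] found $\Omega=Y_0^2$ for a $\delta$-function defect, and stated without derivation that the shape of the defect affects only the prefactor. A real obstacle acts through a long-range image potential, so that calculation does not decide the matter. We know of no bound valid for a general boundary.

Some terms should be fixed first. The flow velocity is $u$, the circulation quantum is $\kappa=h/m$, and

$$\lambda=\kappa/(4\pi u).$$

The *low velocity limit* is $u\to0$ at fixed geometry, density and vortex energy $E$. In this limit $Y_0$ and $R_0$ are of order $\lambda\ln(\lambda/\xi)$. The *height* $b$ is the greatest distance of the solid from the wall plane, or from the axis in the case of a ring.

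Our main result is that, in this limit and whatever the shape of the boundary,

$$\Omega\ \ge\ \big(Y_0-5\sqrt{b\lambda}\big)^2\quad(d=2),\qquad 
\Omega\ \ge\ \frac{2\pi}{3}\big(R_0-3\sqrt{b\lambda}\big)^3\quad(d=3).\tag{3}$$

These are proved as bounds on the quantum mechanical escape probability, so they involve no choice of a complex path. For the half-ellipse we also find the instanton itself. Its area is

$$\Omega=Y_0^2-2\sqrt{b^2-a^2}\;Y_0-\big(J+o(1)\big)\lambda ,\tag{4}$$

with $J$ given in closed form in (31). The factor $\beta$ in (2) is thus replaced by unity.

### Overview

Section 2 first derives an inequality for the escape probability, valid in both dimensions. It uses exponential weights in the manner of Combes and Thomas and of Agmon [5]. That analyticity of a potential can produce Gaussian decay in a magnetic field is known from Erdős and Nakamura [6]; related estimates for Toeplitz operators are found in [7]. What we need, and derive, is the sharp rate together with the exact width of analyticity supplied by hydrodynamics. The inequality is applied to the half-ring and then to the point vortex, for which we also construct the instanton. Section 3 compares the outcome with earlier results and with experiment.

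## 2 Quantum tunnelling of vortices

### 2.1 The collective co-ordinate Hamiltonian

Let $X$ be the vortex position along the flow. Let $Y$ be its distance from the wall plane ($d=2$) or the radius of the half-ring ($d=3$). The momentum conjugate to $X$ is $h\rho_0k$, where $k=\Phi'(Y)$ and

$$\Phi=\tfrac12Y^2,\ \ Y\in I=\mathbb R\quad(d=2),\qquad \Phi=\tfrac{\pi}{6}Y^3,\ \ Y\in I=(0,\infty)\quad(d=3).\tag{5}$$

States are functions $\varphi\in L^2(\mathbb R,dk)$, and $\hat X=i\varepsilon\partial_k$ with $\varepsilon=1/(2\pi\rho_0)$. Put

$$g_Y(k)=\mathcal Z(k)^{-1/2}\,e^{[kY-\Phi(Y)]/\varepsilon},\qquad \int_I g_Y(k)^2\,dY=1 ,\tag{6}$$

the second relation defining $\mathcal Z$. The energy $H(X,Y)$ is quantized as

$$\hat H=\int_I dY\;g_Y(\hat k)\,H(\hat X,Y)\,g_Y(\hat k).\tag{7}$$

For $d=2$ this is the projection on the lowest Landau level of the equivalent charged particle, that is, the massless limit. For $d=3$ it is the corresponding Berezin–Toeplitz rule [8]. Hydrodynamics does not define $H$ inside the solid or within a core radius of it. There we allow any bounded real function.

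Two properties of (7) will be used. First, $\int\|g_Y\varphi\|^2dY=\|\varphi\|^2$. The Schwarz inequality therefore gives, for bounded operators $M_Y$ and $K\ge0$,

$$\Big\|\int dY\,g_{Y+K}\,M_Y\,g_Y\Big\|\le\sup_Y\|M_Y\| .\tag{8}$$

Second, let $V(X)$ be holomorphic and bounded in the strip $|\mathrm{Im}\,X|\le K$. If $\varphi$ and $e^{Kk/\varepsilon}\varphi$ are square integrable, the Paley–Wiener theorem gives

$$e^{K\hat k/\varepsilon}\,V(\hat X)\,\varphi=V(\hat X-iK)\,e^{K\hat k/\varepsilon}\varphi .\tag{9}$$

### 2.2 Geometry of quantum tunnelling

#### 2.2.1 Conditions on the barrier

Choose two heights $c<Y_1$ inside the barrier, and write $H=U(Y)+V(X,Y)$. We require the following.

- **a.** $U$ is real, continuous, constant for $Y\le c$, and of at most polynomial growth. For $Y<c$, $|V|\le V_0$.
- **b.** For $Y\ge c$, $V$ is holomorphic in $X$ in the strip $|\mathrm{Im}\,X|\le\min(Y,Y_1)-c$, and $|V|\le\eta(Y)\le\eta_1$ there. For $Y<c$ we set $\eta=0$.
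- **c.** There is a $\delta>0$ such that, for all $k\le k_1\equiv\Phi'(Y_1)$,

$$\int_I g_Y(k)^2\,[U(Y)-\eta(Y)]\,dY\ \ge\ E+\delta .\tag{10}$$

The well at the wall, including all core physics, is contained in $V$ at $Y<c$. The operator $\hat V$ is bounded by (8), and $\hat U$ is a real function of $\hat k$, bounded on $k\le k_1$. Hence $\hat H$ is self-adjoint.

Let $Q$ project on $k\le k_1$, and put $H_1=Q\hat HQ$ on the range of $Q$. Let $\Pi$ be the spectral projector of $H_1$ for energies $\le E$. We call the states in its range *trapped*. To reach the outer orbit, a trapped vortex must acquire $k>k_1$. This is controlled by

$$\mathcal T=\|(1-Q)\hat H\,\Pi\| .$$

To see this, let vortices with $k>k_1$ be removed at a rate $\Gamma\ge0$, by adding $-\tfrac i2\Gamma(1-Q)$ to $\hat H$. Time is measured in units of $\hbar$ over the energy unit. Write the evolution of a normalised trapped state as $e^{-iH_1t}\varphi+\tilde\varphi(t)$. The source term for $\tilde\varphi$ lies in the range of $1-Q$ and has norm at most $\mathcal T$. With $\alpha=\|(1-Q)\tilde\varphi\|$, it follows that

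$$\frac{d}{dt}\|\tilde\varphi\|^2\le-\Gamma\alpha^2+2\mathcal T\alpha .$$

For $\Gamma>0$ the right side is at most $-\Gamma\alpha^2/2+2\mathcal T^2/\Gamma$. The escape probability up to time $t$ therefore obeys

$$\alpha^2\le\mathcal T^2t^2\quad(\Gamma=0),\qquad \Gamma\int_0^t\alpha^2dt'\le\frac{4\mathcal T^2}{\Gamma}\,t\quad(\Gamma>0).\tag{11}$$

An upper bound on $\mathcal T^2$ is thus a lower bound on the exponent in (1).

#### 2.2.2 Decay of the trapped states

For $c\le y\le Y_1$ put $K=y-c$ and

$$w_y(k)=e^{[Kk-\Phi(y)+\Phi(c)]/\varepsilon},\qquad n(y)=\|w_y\Pi\| .\tag{12}$$

The function $n$ is bounded, because $w_y$ is bounded on $k\le k_1$. It is lower semicontinuous, hence measurable.

Split the integral (7) for $\hat V$ into a part $\hat V_>$ from $Y>y$ and a part $\hat V_<$ from $Y<y$. By condition b and (9), $w_y\hat V_>Q=\hat V_>^K\,w_yQ$, where $\hat V^K_>$ has $V(\hat X-iK,Y)$ in place of $V(\hat X,Y)$. By conditions b and c, the bounded operator $\mathcal A=Q(\hat U+\hat V^K_>)Q$ satisfies $\mathrm{Re}\,\mathcal A\ge E+\delta$ on the range of $Q$.

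Let $B\le E$ be the restriction of $H_1$ to the trapped states. Multiplying $H_1\Pi=\Pi B$ by $w_y$ gives

$$\mathcal A\,(w_y\Pi)-(w_y\Pi)\,B=-Q\,w_y\hat V_<\Pi .\tag{13}$$

This Sylvester equation is solved in the standard way [9]. The operator $w_y\Pi$ equals the integral over $0<t<\infty$ of $e^{-t\mathcal A}\,(\text{right side})\,e^{tB}$. Since $\|e^{-t\mathcal A}\|\,\|e^{tB}\|\le e^{-\delta t}$,

$$\delta\,n(y)\le\|w_y\hat V_<\Pi\| .\tag{14}$$

The right side has two contributions. For $Y<c$, convexity of $\Phi$ gives

$$w_y\,g_Y=g_{Y+K}\;e^{[\Phi(Y+K)-\Phi(Y)-\Phi(c+K)+\Phi(c)]/\varepsilon},$$

with a last factor not exceeding one. By (8), this range contributes at most $V_0$.

For $c<Y<y$, definitions (6) and (12) give the identity

$$w_y\,g_Y=g_y\,w_Y .$$

The weight $w_Y$ requires a complex shift by $Y-c$, which is exactly what condition b allows. Hence

$$w_y\,g_Y\,V(\hat X,Y)\,g_Y\Pi=g_y\,V\big(\hat X-i(Y-c),Y\big)\,g_Y\,w_Y\Pi .$$

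Let $\gamma$ be the supremum of $g_Y(k)^2$ over $c\le Y\le Y_1$ and all $k$. The last operator has norm at most $\gamma\eta_1n(Y)$. Altogether,

$$\delta\,n(y)\le\|w_y\hat V_<\Pi\|\le V_0+\gamma\eta_1\int_c^yn(Y)\,dY\le V_0\,e^{\gamma\eta_1(y-c)/\delta},\tag{15}$$

where the last step is Gronwall's inequality.

#### 2.2.3 The tunnelling volume

Take $y=Y_1$ and write $w=w_{Y_1}$. Since $\hat U$ commutes with $Q$, and $w$ increases with $k$,

$$\mathcal T\le\frac{\|w\hat V\Pi\|}{w(k_1)}\le\frac{\eta_1n(Y_1)+\|w\hat V_<\Pi\|}{w(k_1)} .$$

Integration by parts gives $\varepsilon\ln w(k_1)=\int_c^{Y_1}(Y-c)\Phi''dY$. With (15) we arrive at

$$\mathcal T^2\le V_0^2\Big(1+\frac{\eta_1}{\delta}\Big)^2\exp\Big[-2\pi\rho_0\,\Omega_1+\frac{2\gamma\eta_1}{\delta}(Y_1-c)\Big],\qquad
\Omega_1=2\int_c^{Y_1}(Y-c)\,\Phi''(Y)\,dY .\tag{16}$$

No semiclassical approximation has been made. The quantity $\Omega_1$ is the phase space volume of the wedge $|K|<Y-c$, $c<Y<Y_1$. The unknown short-distance physics enters only through $V_0$, which is a prefactor provided the energy in the layer $Y<c$ is bounded by a power of $1/u$.

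It remains to show that every boundary of height $b$ meets conditions a–c with $c$ and $Y_0-Y_1$ small compared with $Y_0$.

### 2.3 The vortex half-ring case

We write $(Z,R)$ for $(X,Y)$. The obstacle is half a body of revolution, attached to the axis, of length $L$ and contained in $R\le b$. It is otherwise arbitrary. In units of $m\rho_0\kappa^2/4$, a coaxial half-ring at $x=(Z,R)$ has the energy

$$H=U(R)-2\pi D(x,x)+\frac{\psi_O(x)}{\lambda},\qquad U(R)=R\ln\frac{8R}{\xi e^C}-\frac{R^2}{2\lambda}.\tag{17}$$

Here $C$ is the core constant, and $\frac12R^2-\psi_O$ is the Stokes stream function of unit flow past the body. Further, $D=\mathcal G_0-\mathcal G$, where $\mathcal G_0$ and $\mathcal G$ are the Dirichlet Green's functions of $-\mathrm{div}(R^{-1}\nabla)$ without and with the body. The radius $R_0$ is the largest root of $U(R_0)=E$.

Neither $D$ nor $\psi_O$ is known explicitly, but both can be compared with the case of a cylinder. Let $\mathcal H$ be the completion of the smooth functions of compact support in $R>0$ in the norm

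$$\|v\|^2=\int|\nabla v|^2R^{-1}\,dR\,dZ .$$

Let $\mathcal H_O$ be the orthogonal complement of the functions supported in the fluid. Since $\mathcal G$ is the projection of $\mathcal G_0$ on the closure of those functions, $D$ is the reproducing kernel of $\mathcal H_O$. Thus $D(x,x)=\sum_ne_n(x)^2$ for a real orthonormal basis $e_n$ of $\mathcal H_O$.

The function $\psi_O$ is the projection on $\mathcal H_O$ of any compactly supported function equal to $\frac12R^2$ near the body. Cutting off on the scale $b$ shows that $\mu\equiv\|\psi_O\|^2=O(b^2(b+L))$.

The fluid contains the region $R>b$. Hence $\mathcal H_O$ is a subspace of the corresponding space for the cylinder $R\le b$. Separation of variables gives the kernel of the latter in terms of modified Bessel functions:

$$D_{\rm cyl}=\frac{RR'}{\pi}\int_0^\infty\!ds\,\cos s(Z-Z')\,\frac{\mathsf I_1(sb)}{\mathsf K_1(sb)}\,\mathsf K_1(sR)\,\mathsf K_1(sR').\tag{18}$$

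Evaluation at the complex point $(Z+iK,R)$ is therefore a bounded functional for $|K|<R-b$, holomorphic in $Z+iK$. Its squared norm is $\Delta=D_{\rm cyl}(Z+iK,R;Z-iK,R)$.

To estimate $\Delta$ we use two standard integral representations [10]. The first,

$$\sqrt x\,e^x\mathsf K_1(x)=\sqrt2\int_0^\infty e^{-t}\,[t(1+t/2x)]^{1/2}dt ,$$

shows that the left side decreases with $x$. The second is

$$\mathsf I_1(x)\mathsf K_1(x)=\int_0^\infty\frac{t\,J_1(t)^2}{t^2+x^2}\,dt\le\frac12 .$$

Inserting both in (18),

$$\Delta\le\frac{Rb}{2\pi}\int_0^\infty e^{-2s(R-b-|K|)}ds=\frac{Rb}{4\pi(R-b-|K|)} .\tag{19}$$

By Bessel's inequality, $\sum|e_n|^2\le\Delta$ at the complex point. So $D(x,x)$ and $\psi_O$ continue holomorphically in $Z$, with $|D|\le\Delta$ and $|\psi_O|^2\le\mu\Delta$.

Put $\nu=b/(c-b)$ and $\bar R=\min(R,R_1)$. In the strip of condition b, (19) gives $\Delta\le\nu\bar R/4\pi$. As $\nu\bar R\ge b$, condition b holds with

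$$\eta(R)=\nu\bar R\qquad\text{whenever }\lambda^2\ge\mu/(\pi b).$$

We now pass to the low velocity limit. Set $\delta=\sqrt{b\lambda}$ and $c=b+\delta$, and continue $U$ as a constant below $c$. Let $R_1$ be the largest root of

$$U(R_1)=E+\nu R_0+2\delta .$$

With $\Lambda=\ln(8R_0/\xi e^C)\to\infty$ we have $R_0\simeq2\lambda\Lambda$, $\nu R_0\simeq2\Lambda\delta$ and $U'(R_0)\simeq-\Lambda$. Hence $R_0-R_1=(2+o(1))\delta$.

The derivative of $U-\nu R$ is concave and is positive at $c$. The minimum of $U-\nu R$ on $[c,R_1]$ is therefore at an end point. At both ends it is at least $E+2\delta$, since $U(c)\simeq\delta\ln(c/\xi)$. For all $R$, consequently,

$$U-\eta\ge E+2\delta-(R^2-R_1^2)_+/2\lambda .$$

The average of $(R^2-R_1^2)_+$ with weight $g_R(k)^2$ increases with $k$, so it suffices to consider $k=k_1$. There $g_R^2\le\gamma\,e^{-\pi R_1(R-R_1)^2/\varepsilon}$ for $R>R_1$.

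To bound $\gamma$, pair the points $R\pm s$ in the normalisation integral (6) and use the inequality of arithmetic and geometric means. For every $k$,

$$g_R(k)^{-2}\ge\int_{-R}^{R}e^{-\pi Rs^2/\varepsilon}ds ,$$

so $\gamma\le2\sqrt{R_1/\varepsilon}$ for large $c$. The average of $(R^2-R_1^2)_+/2\lambda$ is then $O(\sqrt{\varepsilon R_1}/\lambda)$, which tends to zero. This establishes condition c.

Finally,

$$\Omega_1=\tfrac{2\pi}{3}R_1^3-\pi cR_1^2+\tfrac\pi3c^3=\tfrac{2\pi}3R_0^3-(5\pi+o(1))\,\delta R_0^2 .$$

The positive term in the exponent of (16) is $O(\Lambda R_0^{3/2})$, and $\eta_1/\delta=O(\Lambda)$. Both are negligible against $\delta R_0^2/\varepsilon$. For all sufficiently small $u$, therefore,

$$\mathcal T^2\le V_0^2\exp\Big[-2\pi\rho_0\,\frac{2\pi}{3}\big(R_0-3\sqrt{b\lambda}\big)^3\Big].\tag{20}$$

The threshold in $u$ depends on the body only through $b$ and $L$. To leading order, no body of revolution gives a smaller tunnelling volume than the hemisphere of [1].

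### 2.4 Analytical solution in two dimensions

#### 2.4.1 Conformal transformation

Let the fluid occupy a simply connected domain which contains $Y>b$ and is contained in $Y>0$. The wall may be periodic or random, and may have cusps or overhangs. Let $f$ map the domain conformally onto the upper half-plane, with $f(z)/z\to1$ as $z\to i\infty$.

In units of $m\rho_0\kappa^2/4\pi$, the energy of a vortex at $z=X+iY$ is the Kirchhoff–Routh function [11]

$$H=\ln\frac{r}{\xi}-\frac{\mathrm{Im}f}{\lambda},\qquad r=\frac{2\,\mathrm{Im}f}{|f'|},\tag{21}$$

where $r$ is the conformal radius. For a flat wall this is $U(Y)=\ln(2Y/\xi)-Y/\lambda$, and $Y_0$ is the larger root of $U(Y_0)=E$.

#### 2.4.2 Geometric restrictions

In [2,3] the energy at the ellipse was obtained by substituting the inverse Joukowski map $Z(z)$ into the energy for the circle. This gives (21) with $df/dZ$ in place of $df/dz$, so that the core radius is held fixed in the auxiliary plane rather than in the physical one. The missing term is Routh's $\ln|dz/dZ|$. At the tip it equals $\ln[2a/(a+b)]$, which accounts exactly for the close approach found there.

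With this term restored, $H=E$ implies $r\ge\xi e^E$. Koebe's theorem states that the distance to the boundary lies between $r/4$ and $r$ [12]. A vortex with $E\ge\ln4$ therefore stays at least $\xi$ away from every wall, at every velocity. No minimum energy growing with $b/a$ is needed. This is a standard property of point vortex motion; for the ellipse, see [13].

#### 2.4.3 The bound for an arbitrary wall

The Julia–Wolff lemma [12] states that a holomorphic self-map of the upper half-plane with angular derivative one at infinity does not decrease imaginary parts. Applied to $f^{-1}$ and to $f(z+ib)$, it shows that $\theta=Y-\mathrm{Im}f$ lies in $[0,b]$ for $Y>b$. Differentiating the Poisson integral of the harmonic function $\theta-b/2$ gives

$$|f'-1|=|\nabla\theta|\le\frac{b}{\pi(Y-b)}\qquad(Y>b).\tag{22}$$

For complex $X=x+iK$, put $z_\pm=x+i(Y\pm K)$. The holomorphic continuation of $V=H-U$ is

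$$V=\ln\frac{\mathcal Y}{Y}-\frac12\ln f'(z_+)-\frac12\overline{\ln f'(z_-)}-\frac{\mathcal Y-Y}{\lambda},\qquad \mathcal Y=\frac{f(z_+)-\overline{f(z_-)}}{2i}.\tag{23}$$

Take $c\ge2b$ and $Y_1\le Y_0$. In the strip of condition b, both points $z_\pm$ have height at least $c$.

The real part of $\mathcal Y-Y$ is $-[\theta(z_+)+\theta(z_-)]/2$. Its imaginary part is bounded by half the integral of (22) between $z_-$ and $z_+$. This gives the two estimates

$$|\mathcal Y-Y|\le b+\frac{b}{2\pi}\ln\frac{2Y_0}{c-b},\qquad 
|\mathcal Y-Y|\le b+\frac{b\,(Y-c)}{\pi(c-b)}\le\frac{b}{c}\,Y .$$

The second yields $|\ln(\mathcal Y/Y)|\le b/(c-b)$. By (22), $|\ln f'(z_\pm)|\le b/[2(c-b)]$. Condition b thus holds with the constant

$$\eta=\frac{3b}{2(c-b)}+\frac b\lambda\Big[1+\frac1{2\pi}\ln\frac{2Y_0}{c-b}\Big].\tag{24}$$

Continue $U$ as a constant below $c$, and suppose that $U(c)$ and $U(Y_1)$ are both at least $E+3\eta$. By concavity on $[c,Y_1]$,

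$$U(Y)\ge E+3\eta-(Y-Y_1)_+/\lambda\qquad\text{for all }Y .$$

With $\ell=\sqrt\varepsilon$, the weight is $g_Y(k)^2=e^{-(Y-k)^2/\ell^2}/(\sqrt\pi\,\ell)$. Hence $\gamma=1/(\sqrt\pi\,\ell)$, and the average of $(Y-Y_1)_+$ is at most $\ell/(2\sqrt\pi)$ for $k\le Y_1$. Condition c therefore holds with $\delta=\eta$ if $\ell\le2\sqrt\pi\,\eta\lambda$.

Since $\Omega_1=(Y_1-c)^2$, inequality (16) becomes, for $Y_1-c\ge\ell$,

$$\mathcal T^2\le4V_0^2\exp\Big[-\frac{(Y_1-c)^2}{\ell^2}+\frac{2(Y_1-c)}{\sqrt\pi\,\ell}\Big]\le5V_0^2\,e^{-2\pi\rho_0(Y_1-c-\ell)^2}.\tag{25}$$

This holds at any velocity and density for which the stated inequalities can be met.

At low velocity choose $c=b+2\sqrt{b\lambda}$, so that $\eta=(\frac34+o(1))\sqrt{b/\lambda}$. Fix $Y_1>\lambda$ by $U(Y_1)=E+3\eta$. Since $U'\simeq-1/\lambda$ near $Y_0$, we have $Y_0-Y_1=(\frac94+o(1))\sqrt{b\lambda}$. The other requirements hold because $U(c)\to\infty$ and $\eta\lambda\to\infty$. Thus $Y_1-c=Y_0-(\frac{17}4+o(1))\sqrt{b\lambda}$, and for all sufficiently small $u$,

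$$\mathcal T^2\le V_0^2\exp\big[-2\pi\rho_0\,(Y_0-5\sqrt{b\lambda})^2\big].\tag{26}$$

The threshold in $u$ depends on the wall only through $b$. Relations (11), (20) and (26) are the precise form of (3).

#### 2.4.4 The closed Euclidean path

We next show that the leading term of (26) is attained by the instanton. Consider a bounded obstacle on a flat wall, symmetric about $X=0$. On the symmetry axis write $f(iy)=iF(y)$. Let $G$ be the inverse of $F$, so that $G(v)=v+O(1/v)$ and $G'=1+O(1/v^2)$. We assume:

- ***i.*** $G$ continues analytically to an interval $(v_*,\infty)$, with $-\infty\le v_*\le0$, on which $G'>0$. As $v\downarrow v_*$, $G'\to0$ and $G$ tends to a finite height $y_*$.
- ***ii.*** The function $j=\frac12\ln G'$ satisfies $j'(v_1)<j'(v_2)$ whenever $v_1>|v_2|$.
- ***iii.*** The integral $J=\int_{y_*}^\infty\ln F'(y)\,dy$ is finite.

By *ii*, $j$ is strictly concave for $v>0$ and increases everywhere towards zero. Hence $F'>1$ is decreasing. For $v\ge0$, the difference $G(v)-v$ decreases from $y_t\equiv G(0)$ to zero.

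Set $X=iK$, and introduce $p=Y+K$ and $q=Y-K$. With $W=F(p)+F(q)$, equation (23) gives the exact real expression

$$H-E=\omega(W)-\tfrac12\ln F'(p)-\tfrac12\ln F'(q),\qquad \omega(W)=\ln\frac W\xi-\frac W{2\lambda}-E .\tag{27}$$

Write $F(p)=v+v'$ and $F(q)=v-v'$, with $v>0$. The last two terms of (27) become $j(v+v')+j(v-v')$. By *ii*, they decrease strictly with $|v'|$, and by *i* they tend to $-\infty$ at the end of its range. On $v'=0$, the energy is strictly concave in $v$ and tends to $-\infty$ at both ends.

Whenever there is a barrier on the axis, the region $\Sigma=\{H>E\}$ is therefore a topological disc. Its boundary is a regular closed curve through the two points at which the real orbits cross the axis. The imaginary-time equations of motion are Hamilton's equations for (27), so this curve is a periodic orbit. Its action is $S_e=h\rho_0\Omega$, where

$$\Omega=\iint_\Sigma dK\,dY=\iint_{\Sigma,\;p>q}dp\,dq .\tag{28}$$

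These formulae are exact at all velocities.

#### 2.4.5 The tunnelling area

Since $F'>1$ and $\omega\le0$ for $W\ge2Y_0$, the half $p>q$ of $\Sigma$ lies in

$$\Sigma_0=\{p>q>y_*,\ 0<W<2Y_0\}.$$

We compute the area of $\Sigma_0$ by slices of constant $q$.

- For $y_*<q<y_t$, $p$ runs from $G(-F(q))$ to $G(2Y_0-F(q))$, a length $2Y_0+O(1)$.
- For $y_t<q<G(Y_0)$, it runs from $q$ to $G(2Y_0-F(q))$, a length $2(Y_0-q)+O(1/q)$.

Integration gives $|\Sigma_0|=Y_0^2-2y_*Y_0+O(\ln Y_0)$. From this we must remove the set on which $\omega(W)\le\frac12\ln[F'(p)F'(q)]$.

Consider first its part with $W\le2\lambda$. There $\omega\ge\ln(W/\xi)-1-E$ and $F'(p)\le F'(q)$, so $W\le\xi e^{E+1}F'(q)$. Together with $q\le G(W/2)\le y_t+W/2$, this confines $q$ to an interval independent of $\lambda$. As $dp\le dW$, each slice has length at most $\min[2\lambda,\xi e^{E+1}F'(q)]$. By dominated convergence, this part has area $o(\lambda)$.

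In the remaining part put $W=2Y_0-2\lambda\sigma$, with $0<\sigma<\Lambda-1$, where now $\Lambda=Y_0/\lambda\to\infty$. Then $\omega=\sigma+\ln(1-\sigma/\Lambda)$, and by concavity

$$\Big(1-\frac{\ln\Lambda}{\Lambda-1}\Big)\sigma\le\omega\le\sigma .$$

Also $p\ge W/2>\lambda$. Hence $\ln F'(p)=O(\lambda^{-2})$ and $|dp|=2\lambda(1+o(1))\,d\sigma$.

The slice at $q$ thus has length at most $\lambda(1+o(1))[\ln F'(q)+O(\lambda^{-2})]$, uniformly in $q$. For each fixed $q$, its length divided by $\lambda$ tends to $\ln F'(q)$. The error term integrates to $O(\Lambda)=o(\lambda)$. By *iii* and dominated convergence, the area removed is $(J+o(1))\lambda$. We conclude that

$$\Omega=Y_0^2-2y_*Y_0-\big(J+o(1)\big)\lambda .\tag{29}$$

#### 2.4.6 The ellipse and the ridge

For the half-ellipse with $0\le a\le b$, put $l=\sqrt{b^2-a^2}$. The map is

$$G(v)=\frac{av+b\sqrt{v^2+(a+b)^2}}{a+b},\qquad G'=\frac{a+b\tau}{a+b},\qquad \tau=\frac{v}{\sqrt{v^2+(a+b)^2}} .\tag{30}$$

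Assumption *i* holds with $v_*=-a(a+b)/l$ and $y_*=l$, the height of the focus. Further, $2j'=b\tau'/(a+b\tau)$. The numerator is even and decreases with $|v|$, while the denominator is positive and increasing. This proves *ii*.

For $a<b$ put $y=l\cosh\chi$ and $\tanh\chi_0=a/b$. Then $F=(a+b)\sinh(\chi-\chi_0)$. Integrating by parts and substituting $t=\tanh(\chi/2)$,

$$J=b\int_0^\infty\frac{\tanh(\chi/2)\,d\chi}{\cosh(\chi-\chi_0)}=\int_0^1\frac{2bl\,t\,dt}{bt^2-2at+b}
=l\ln\frac{2(b-a)}{b}+a\Big(\frac\pi2+\arcsin\frac ab\Big).\tag{31}$$

This proves (4). For the circle, $F'=1+b^2/y^2$ gives $J=\pi b$ directly, in agreement with the limit of (31). The two extreme cases are

$$\Omega=Y_0^2-(\pi b+o(1))\lambda\quad\text{(circle)},\qquad 
\Omega=Y_0^2-2bY_0-(b\ln2+o(1))\lambda\quad\text{(knife edge)}.$$

A second example is the isosceles triangular ridge of height $b$ and base angle $\pi\vartheta$, with $0<\vartheta<\frac12$. The Schwarz–Christoffel formula gives $G'=[v^2/(v^2+v_0^2)]^{\vartheta}$, where $v_0$ fixes the size. Here $v_*=0$, and $j'=\vartheta v_0^2/[v(v^2+v_0^2)]$ is decreasing. Since $J=\int_0^\infty G'\ln(1/G')\,dv$ is finite, (29) applies with $y_*=b$.

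#### 2.4.7 Summary

For every wall of bounded height, the tunnelling area is at least $Y_0^2(1-o(1))$. For ellipses and ridges the instanton is asymptotically the right-angled triangle $|K|<Y-y_*$, $Y<Y_0$. The shape of the obstacle moves the apex of this triangle, but does not change its opening angle.

## 3 Comparison to earlier results and to experiment

The area (2) arises from continuing a confocal ellipse into a hyperbola with asymptotic slope $1/\beta$. Every such hyperbola touches the lines $Y-|K|=l$, where $F$ has a branch point, and then proceeds on the second sheet. On these lines the Routh term in (27) tends to $-\infty$. The exact orbit does not reach them, and runs alongside them with slope one instead. Bound (26) shows in addition that no other complex path can restore the reduction.

The leading value $Y_0^2$, and the triangular path, agree with Sonin's result for a point defect [4]. His expectation of shape independence is therefore borne out at leading order, but not beyond it. By (29), the obstacle lowers $S_e/\hbar$ by $2\pi\rho_0(2y_*Y_0+J\lambda)$. This grows at least as $1/u$ and cannot be absorbed in a prefactor.

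It was proposed in [2] to test for tunnelling by comparing orifices of different surface structure, a null result counting against the hydrodynamic mechanism. Our results restrict this test. For asperities with $b\ll\lambda$, a weak dependence on their shape is what the theory predicts in the cases solved here. Sharpness can produce a large gain only when $b$ is comparable with $\lambda$ or larger. In the helium II experiments analysed in [2], $R_0$ is a few nanometres. The condition $b\ll\lambda$ need not hold there, and we make no quantitative prediction for those data.

## 4 Concluding remarks

The geometric lower limit on the tunnelling exponent has been raised from a shape-dependent fraction of $2\pi\rho_0Y_0^2$ to the full value. It now holds for every wall of bounded height, and the corresponding statement holds for half-rings at every bounded body of revolution. The reason is the same in both dimensions. A vortex at height $Y$ feels the boundary through a field which is analytic in a strip of half-width $Y-b$, and this strip sets the rate at which trapped states decay in momentum.

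The scope of these statements is as follows. Inequalities (16), (20), (25) and (26) are rigorous for the massless collective co-ordinate Hamiltonian (7), with any bounded treatment of the core region. They do not include vortex inertia, dissipation, or deformations of the ring. That the leading terms are attained rests on the usual identification of the exponent with the instanton action, supplied by (29) in two dimensions and by [1] for the hemisphere. We have not proved a matching lower bound on the quantum escape probability. Finally, the correction allowed by (26) is of order $Y_0\sqrt{b\lambda}$, whereas the solved examples give at most order $bY_0$. Whether the smaller order holds for all walls remains open.

## References

[1] G. E. Volovik, JETP Lett. **15** (1972) 81.

[2] U. R. Fischer, *Tunnelling of topological line defects in strongly coupled superfluids*, Ann. Phys. (Leipzig) **9** (2000) 523; arXiv:cond-mat/9909166.

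[3] U. R. Fischer, *Geometric laws of vortex quantum tunneling*, Phys. Rev. B **58** (1998) 105; arXiv:cond-mat/9712125.

[4] E. B. Sonin, *Joe Vinen and transverse force on vortex*, arXiv:2308.06514, section 4; *Dynamics of Quantised Vortices in Superfluids*, Cambridge University Press, 2016.

[5] J. M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251; S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[6] L. Erdős, Geom. Funct. Anal. **6** (1996) 231; S. Nakamura, Commun. Partial Differential Equations **21** (1996) 993.

[7] A. Deleporte, *Toeplitz operators with analytic symbols*, arXiv:1812.07202.

[8] F. A. Berezin, Commun. Math. Phys. **40** (1975) 153.

[9] R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53** (1983) 45.

[10] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press, Nos. 8.432 and 6.535.

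[11] E. J. Routh, Proc. London Math. Soc. **12** (1881) 73; C. C. Lin, Proc. Natl. Acad. Sci. USA **27** (1941) 570, 575.

[12] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[13] M. Caldara, A. Richaud, P. Massignan and A. L. Fetter, *Conformal maps and superfluid vortex dynamics on curved and bounded surfaces: the case of an elliptical boundary*, arXiv:2311.13545.
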